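\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}

\title{\bf The correct order in lattice point counting on step-two nilpotent Lie groups with higher-dimensional center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.}
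We count lattice points in balls of large radius $R$ for the norms $(|M_1x|^\alpha+|M_2t|^{\alpha/2})^{1/\alpha}$ on a step-two nilpotent Lie group $\R^q\times\R^m$ with $m\ge2$. For $\alpha=2$, Mao bounded the relative discrepancy by $O(R^{-2})$ and conjectured that this is optimal for rational data. We disprove the conjecture for all $q,m\ge2$, and show that the optimal exponent is $\min\{m+1,4\}$ whenever $(q,m)\ne(2,3)$. This covers all step-two Carnot groups. For the Cygan--Kor\'anyi exponent $\alpha=4$, rational data and $m\ge3$, the optimal exponent is $\min\{(q+m+1)/2,4\}$. Apart from finitely many pairs $(q,m)$, both upper bounds hold for arbitrary real matrices. For general $\alpha>0$ we improve Mao's exponent in every case with $m\ge2$, except for $q=2$, $\alpha=4m$, where we prove it optimal. The new exponent is sharp in three further ranges. The proofs use mean values of theta series and the additive structure of their large values.

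\section{Introduction}

If an ellipsoid in $\R^n$, $n\ge2$, is dilated by a large factor $r$, the number of its integer points differs from its volume by $O(r^{n(n-1)/(n+1)})$. This is a theorem of Landau \cite{Lan}. The infimum of the admissible exponents is called the correct order. For $n\ge5$, G\"otze \cite{Got} obtained $O(r^{n-2})$ for every ellipsoid, which is sharp for rational ones. In dimensions $2$ and $3$ the correct order is unknown even for balls; see \cite{IKKN}.

Garg, Nevo and Taylor \cite{GNT} introduced the analogous problem for homogeneous norms on Heisenberg groups. Their bounds for the Cygan--Kor\'anyi norm were improved by Gath \cite{Gat} and by Mao and Yang \cite{MY}. In these works the center has dimension one. Mao \cite{Mao} extended the problem to step-two groups with a second layer of any dimension $m$. To our knowledge, the estimates of \cite{Mao} are the only ones in the literature for $m\ge2$. The present paper improves them and determines the correct order in the principal cases.

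\subsection{Notation}

We put $e(u)=e^{2\pi iu}$ and $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. The distance from $u$ to the nearest integer point is $\|u\|$. Constants in $O$, $\lesssim$, $\asymp$ may depend on the dimensions, exponents and matrices. We write $f\la g$ if $|f|\lesssim_\epsilon R^\epsilon g$ for every $\epsilon>0$. In statements whose large parameter is $T$ or $R_0$, that parameter replaces $R$. The exponent $N$ is arbitrarily large, and
\[
\|S\|_{r,H}=\Big(\frac1H\int_H^{2H}|S(\eta)|^r\,d\eta\Big)^{1/r}.
\]
All forms are positive definite quadratic forms. For $F(x)=\langle Ax,x\rangle$ on $\R^n$, let $F^*(\nu)=\langle A^{-1}\nu,\nu\rangle$, $v_F=\vol\{F\le1\}$ and
\[
P_F(y)=\#\{x\in\Z^n:F(x)\le y\}-v_F\,y_+^{n/2},\qquad y\in\R .
\]
We call $F$ \emph{rational} if a positive multiple of $F$ is integer-valued on $\Z^n$.

\subsection{Step-two nilpotent Lie groups}

We use the setting of \cite{Mao}. The group is identified with $\R^q\times\R^m$, $q\ge2$, with central second factor. Its dilations are $(x,t)\mapsto(rx,r^2t)$, and its homogeneous dimension is $Q=q+2m$. Let $\alpha>0$, and let $M=\diag(M_1,M_2)$ and $L=\diag(L_1,L_2)$ be invertible real matrices with blocks of sizes $q$ and $m$. Put $\Gamma_L=L\Z^{q+m}$ and
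\begin{gather*}
B_R^{\alpha,M}=\{(x,t):|M_1x|^\alpha+|M_2t|^{\alpha/2}\le R^\alpha\},\\
E(R)=\#(\Gamma_L\cap B_R^{\alpha,M})-\frac{\vol(B_R^{\alpha,M})}{|\det L|},\qquad
\cP(R)=\cP_{q,m}^{\alpha,M}(R)=\frac{|\det L|\,|E(R)|}{\vol(B_1^{\alpha,M})R^Q}.
\end{gather*}
The \emph{optimal exponent} $\gamma^*$ is the supremum of all $\gamma$ with $\cP(R)=O(R^{-\gamma})$. The correct order is then $Q-\gamma^*$. The count does not involve the group law, and depends on $M,L$ only through the forms
\[
F(x)=|M_1L_1x|^2,\qquad G(t)=|M_2L_2t|^2 .
\]
As in \cite{Mao}, $ML$ is \emph{rational} if $cM_1L_1$ and $c^2M_2L_2$ are integer matrices for some $c>0$. In that case $F$ and $G$ are rational, and after rescaling $R$ we may take $c=1$.

\subsection{Main results}

Throughout, $q\ge2$, $m\ge2$ and $R\ge10$. Put $\kappa_2=3$, $\kappa_3=7/2$, and $\kappa_m=4$ for $m\ge4$. For $n\ge2$ and $\delta>0$ put
\[
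\rho(n,\delta)=\min\Big\{\frac{n+1}2+\delta,\ 2+2\delta,\ \lambda(n,\delta)\Big\},\qquad
\lambda(n,\delta)=\begin{cases}\frac{2n(1+\delta)}{n+1},&n=2,3,\\[1mm] \frac{n+2+4\delta}3,&n\ge4.\end{cases}
\]
The first entry is the smallest when $\delta\ge\frac{n-1}2$, and the second when $\delta\le\frac n2-2$.

\begin{theorem}\label{T1}
Let $\alpha>0$, $\delta=2m/\alpha$ and $\gamma=\min\{\kappa_m,\ q+\alpha,\ \rho(q,\delta)\}$. For all $M$ and $L$,
\[
\cP(R)\la R^{-\gamma}.
\]
The factor $R^\epsilon$ can be omitted if $\gamma<\kappa_m$ and $\delta\notin[\frac q2-2,\frac{q-1}2]$. Moreover $\cP(R)\ne o(R^{-\gamma})$, so that $\gamma^*=\gamma$, in each of the following cases:
\begin{enumerate}
\item[(i)] $\gamma=\frac{q+1}2+\delta$;
\item[(ii)] $\gamma=q+\alpha<\kappa_m$;
\item[(iii)] $\gamma=2+2\delta<\kappa_m$ and $F$ is rational.
\end{enumerate}
\end{theorem}

For $\alpha\in\{2,4\}$ we can replace $\kappa_3=7/2$ by $4$ under any one of the following conditions:
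\begin{enumerate}
\item[(a)] $q\ge11$;
\item[(b)] $q\ge4$, and $F$ is rational or diagonal;
\item[(c)] $q=3$, $\alpha=2$, and $ML$ is rational.
\end{enumerate}

\begin{theorem}\label{T2}
Let $\alpha=2$. If $m=3$, assume (a), (b) or (c). Then
\[
\cP(R)\la R^{-\min\{m+1,\,4\}}.
\]
If $ML$ is rational, then $\cP(R)\ne o(R^{-\min\{m+1,4\}})$ for all $q$ and $m$. Hence $\gamma^*=\min\{m+1,4\}$ whenever $ML$ is rational and $(q,m)\ne(2,3)$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\alpha=4$, and suppose that $m\ge3$ or $q\le3$. If $m=3$ and $q\ge4$, assume (a) or (b). Then
\[
\cP(R)\la R^{-\min\{(q+m+1)/2,\,4\}}.
\]
If $ML$ is rational, then $\gamma^*=\min\{(q+m+1)/2,4\}$ for all these $(q,m)$.
\end{theorem}

\begin{remark}
(1) The exponents of \cite[Theorems 1.2 and 1.4]{Mao} are at most $2$ for $\alpha>1$, and less than $2+\alpha$ for $\alpha\le1$. In Theorem \ref{T1} we have $\gamma\ge2+\alpha$ for $\alpha\le1$, and $\gamma>2$ if $q\ge4$ or $\alpha<4m$. If $q\le3$ and $\alpha\ge4m$, then $\gamma=\frac{2q(1+\delta)}{q+1}$, against $\frac{2q}{q+1-2\delta}$ in \cite{Mao}. So the improvement is strict unless $q=2$ and $\alpha=4m$, where (i) shows that the exponent $2$ is optimal.

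(2) For $q\ge6$ we have simply $\gamma=\min\{\kappa_m,2+4m/\alpha\}$. This is sharp for rational $F$ when $\alpha>\max\{8,2m\}$.

(3) It is conjectured in \cite[Remark 1.3(2)]{Mao} that $R^{-2}$ is best possible for $\alpha=2$, rational $ML$ and all $m\ge2$. Theorem \ref{T1} gives $\gamma^*\ge3$ in all these cases. The formula of Theorem \ref{T2} agrees with the value $2$ proved in \cite{Mao} for $m=1$.

(4) Heisenberg-type groups with $m\ge3$, such as the quaternionic Heisenberg groups, have $q\ge4$. For the Cygan--Kor\'anyi norm and $L$ with rational entries, their correct order is therefore $Q-4$.

(5) Some cases remain open. For $\alpha=2$, $(q,m)=(2,3)$ and rational $ML$ we only obtain $7/2\le\gamma^*\le4$. This pair does not occur for Carnot groups, where $m\le q(q-1)/2$. For $m=3$, $q\le10$ and general matrices we have only Theorem \ref{T1}. We do not claim that Theorem \ref{T1} is sharp outside the stated cases, and we prove nothing new for $m=1$.
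\end{remark}

\subsection{Method and outline of this paper}

Instead of applying Poisson summation in all variables, as in \cite{Mao}, we slice the ball along the center. Slicing arguments for $m=1$ appear in \cite{GNT,Gat,MY}. The discrepancy becomes a Riesz mean for $F$ plus a sum of remainders $P_G$. For $m\ge5$, G\"otze's theorem bounds these remainders individually, and $m=4$ is similar. For $m=2,3$ the individual bounds we would need are as strong as the circle and sphere conjectures, so we use the averaging over $x$.

The case $m=2$ requires a second moment of an exponential sum over $x$. The sharp bound for $m=3$ in cases (a) and (b) requires a fourth moment, and this is the main new step. We prove it for nonnegative positive definite weights by a self-improving iteration in the spirit of Robert and Sargos \cite{RS} and Huang \cite{Hua}. We then show that each set of large values of a theta series is either sparse or has an efficient positive definite majorant. Case (c) uses the circle method.

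Section \ref{S2} collects the tools, and Section \ref{S3} deduces the theorems. The longer proofs are given in Sections \ref{S4} and \ref{S5}.

\section{Preliminaries}\label{S2}

For a finite positive measure $\mu$ on $\R$ and $H>0$, comparison with the Fej\'er kernel gives the standard relations
\begin{equation}\label{fejer}
\frac1H\int_{-H}^H|\widehat\mu(\eta)|^2d\eta\asymp\iint_{|u-u'|\le1/H}d\mu(u)\,d\mu(u')\asymp\sum_{k\in\Z}\mu\big(\big[\tfrac kH,\tfrac{k+1}H\big)\big)^2 .
\end{equation}
Up to constants, the left side therefore increases with $\mu$ and decreases with $H$. Widening the condition on $|u-u'|$ by a factor $W\ge1$ costs a factor $O(W)$. Applying \eqref{fejer} to $\mu*\mu$ gives the same facts for fourth moments.

Let $\mathrm{SL}_2(\R)$ act on $\R^n\times\R^n$ as the sum of $n$ copies of the standard representation. For a lattice $\Lambda\subset\R^{2n}$, let $\hgt(\Lambda)$ be the largest reciprocal covolume of a subgroup of $\Lambda$ in its linear span, the trivial subgroup having covolume $1$. By Minkowski's second theorem, for fixed $c>0$,
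\begin{equation}\label{ht}
\hgt(\Lambda)\asymp\#\{v\in\Lambda:|v|\le c\}\asymp\sum_{v\in\Lambda}e^{-c|v|^2}.
\end{equation}
We use the following mean value theorem of Buterus, G\"otze, Hille and Margulis, which builds on \cite{EMM}.

\begin{proposition}[{\cite[\S5]{BGHM}}]\label{GM}
If $\beta n>2$, then for every lattice $\Lambda\subset\R^{2n}$ and every $g\in\mathrm{SL}_2(\R)$,
\[
\int_{\mathrm{SO}(2)}\hgt(gk\Lambda)^\beta\,dk\lesssim_{\beta,n}\|g\|^{\beta n-2}\hgt(\Lambda)^\beta ,
\]
where $\|g\|$ is the operator norm.
\end{proposition}

Let $F(x)=\langle Ax,x\rangle$ be any form in $n\ge2$ variables. For $T\ge1$ and $\eta\in\R$ put $z=T^{-2}-2i\eta$ and
\begin{gather*}
\vt=\vt_F(T,\eta)=\sum_{x\in\Z^n}e^{-\pi zF(x)},\qquad \vt^0=\vt^0_F(T,\eta)=\int_{\R^n}e^{-\pi zF(x)}dx=\frac{z^{-n/2}}{\sqrt{\det A}},\\
\Lambda_{T,\eta}=\{(T(k+2\eta Ah),\,2Ah/T):k,h\in\Z^n\}.
\end{gather*}
The next lemma follows the method of \cite{Got,BGHM}.

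\begin{lemma}\label{theta}
\begin{enumerate}
\item[(i)] If $|\eta|\le1/T$, then $|\vt-\vt^0|\lesssim T^{n/2+1}|z|$.
\item[(ii)] For all $\eta$, $|\vt|^2\lesssim T^n\hgt(\Lambda_{T,\eta})$.
\item[(iii)] If $\beta n>2$, $I$ is a unit interval and $H\ge1/T$, then
\[
\int_I\hgt(\Lambda_{T,\eta})^\beta d\eta\lesssim T^{\beta n-2},\qquad
\frac1H\int_H^{2H}\hgt(\Lambda_{T,\eta})^\beta d\eta\lesssim(T\min\{H,1\})^{\beta n-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Poisson summation gives $\vt=\vt^0\sum_\nu e^{-\pi F^*(\nu)/z}$, and $\operatorname{Re}(1/z)=(T|z|)^{-2}\ge1/5$. The terms $\nu\ne0$ of this series therefore sum to $O((T|z|)^{n/2+1})$.

(ii) Write the two summation variables in $|\vt|^2$ as $x+h$ and $x$, and apply Poisson summation in $x$. This gives
\[
|\vt|^2\lesssim T^n\sum_{h,k}\exp\big(-\tfrac\pi2T^{-2}F(h)-\tfrac\pi2T^2F^*(k+2\eta Ah)\big),
\]
and \eqref{ht} applies.

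(iii) Let $a_r=\diag(r,1/r)$ with $r\ge1$, and $u_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ with $0\le s\le1$. Write $u_s=b_sk_s$, where $b_s$ is lower triangular and $k_s$ is a rotation through the angle $\arctan s$. The matrices $a_rb_sa_r^{-1}$ are bounded, so Proposition \ref{GM} yields
\[
\int_0^1\hgt(a_ru_s\Lambda)^\beta ds\lesssim r^{\beta n-2}\hgt(\Lambda)^\beta.
\]
We have $\Lambda_{T,\eta_0+s/T_0^2}=a_{T/T_0}u_s\Lambda_{T_0,\eta_0}$. Clearly $\hgt(\Lambda_{1,\eta_0})\lesssim1$ for all $\eta_0$. This proves the first bound, and the second for $H\ge1$.

For $H<1$ take $T_0=1/H$ and $\eta_0\in[H,2H]$. A point of $\Lambda_{T_0,\eta_0}$ in the unit ball has $|k|\le3$, and each $k$ confines $2Ah$ to a ball of radius $1$. Hence $\hgt(\Lambda_{T_0,\eta_0})\lesssim1$. Now cover $[H,2H]$ by $O(1/H)$ intervals $[\eta_0,\eta_0+H^2]$.
\end{proof}

Since $|\vt^0|\lesssim T^{n/2}$ for $|\eta|\ge1/T$, the lemma and H\"older's inequality give, for $H\ge1/T$,
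\begin{align}
\|\vt-\vt^0\|_{4/n,H}&\la T^{n/2}&&(n\le4),\label{th1}\\
\|\vt-\vt^0\|_{1,H}&\lesssim T^{n/2}(T\min\{H,1\})^{n/2-2}&&(n\ge5),\label{th2}\\
\int_{-1}^1|\vt|^2d\eta&\la T^{2n-2}&&(n\ge2).\label{th3}
\end{align}

From now on $X=R^2$ and $p=\alpha/2$.

\begin{lemma}\label{pairs}
Let $\sigma=\min\{1,q/p\}$, $1\le T\le4X$, and fix $C>0$. The number of pairs $x,x'\in\Z^q$ with $F(x),F(x')\le2X$ and $|F(x)^p-F(x')^p|\le CX^p/T$ is $\la R^{2q}T^{-\sigma}$.
\end{lemma}

\begin{proof}
There are $O(1)$ pairs with $F(x),F(x')\le1$. If $\max\{F(x),F(x')\}\asymp Y$ with $1\le Y\lesssim X$, then
\[
|F(x)-F(x')|\lesssim Y\min\{1,(X/Y)^p/T\}\le W:=Y(X/Y)^{p\sigma}T^{-\sigma}.
\]
By \eqref{fejer} and \eqref{th3}, the number of these pairs is $\la Y^{q-1}(1+W)$. This is $O(X^qT^{-\sigma})$, because $p\sigma\le q$ and $T\le4X$. Sum over dyadic $Y$.
\end{proof}

\begin{lemma}\label{avg}
For $m=2,3,4$ let $r=2,4,\infty$ respectively. Let $T\ge1$, and take finitely many real numbers $y_j\le T^2$ and weights $w_j\ge0$. Put $S(\eta)=\sum_jw_je^{\pi y_j/T^2}e(-\eta y_j)$. Then
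\[
\sum_jw_jP_G(y_j)\la T^{m-2}\sum_jw_j+T^{m/2}\Big(T\int_{|\eta|\le1/T}|S(\eta)|\,d\eta+\sup_{H\ge1/T}\|S\|_{r,H}\Big).
\]
\end{lemma}

\begin{proof}
Put $P^\pm(y)=\int_0^1P_G(y\pm s)\,ds$. The counting function is monotone, so for $y\le T^2$,
\[
P^-(y)-O(T^{m-2})\le P_G(y)\le P^+(y)+O(T^{m-2}).
\]
We have $\int P_G(y)e^{-\pi zy}dy=(\vt_G-\vt_G^0)/(\pi z)$. Fourier inversion gives
\[
\sum_jw_jP^\pm(y_j)=\int_\R\frac{\vt_G-\vt_G^0}{\pi z}\Big(\int_0^1e^{\pm\pi zs}ds\Big)S(\eta)\,d\eta .
\]
The inner integral is $O((1+|\eta|)^{-1})$. For $|\eta|\le1/T$ use Lemma \ref{theta}(i). On each remaining dyadic range use H\"older's inequality and \eqref{th1}, noting that $r$ is conjugate to $4/m$.
\end{proof}

For a form $F$ in $n$ variables and $\alpha,\delta>0$, define the remainder of the Riesz mean by
\[
\cR_F^{\alpha,\delta}(R)=\sum_{x\in\Z^n}f\big(F(x)/R^2\big)-\int_{\R^n}f\big(F(x)/R^2\big)dx,\qquad f(u)=(1-u^{\alpha/2})_+^\delta .
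\]
Counting $t$ first, we obtain with $\delta=2m/\alpha$ the identity
\begin{equation}\label{slice}
E(R)=v_GR^{2m}\cR_F^{\alpha,\delta}(R)+U(R),\qquad U(R)=\sum_{F(x)\le X}P_G(y_x),\quad y_x=(X^p-F(x)^p)^{2/p}.
\end{equation}
The remaining three lemmas are proved in Sections \ref{S4} and \ref{S5}. The first two are variants of classical results on Riesz means, which go back to Landau, Jarn\'\i k and Nov\'ak; see \cite{Lan,Nov}.

\begin{lemma}\label{riesz}
Let $F$ be a form in $n\ge2$ variables and $\alpha,\delta>0$. Then
\[
\cR_F^{\alpha,\delta}(R)=(c+o(1))R^{-\alpha}+O_\epsilon(R^{n-\rho(n,\delta)+\epsilon}),
\]
where $c\ne0$ if $\alpha<2$. One can take $\epsilon=0$ if $\delta\notin[\frac n2-2,\frac{n-1}2]$.
\end{lemma}

\begin{lemma}\label{omega}
In the same setting, fix a nonzero $\psi\ge0$ in $C_c^\infty(1,2)$, and let $\omega$ be the minimum of $F^*(\nu)^{1/2}$ over $\nu\in\Z^n\setminus\{0\}$. For large $R_0$,
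\[
\Big|\int\cR_F^{\alpha,\delta}(R)\,\psi(R/R_0)e(\omega R)\,dR\Big|\asymp R_0^{(n+1)/2-\delta}.
\]
If $F$ is rational, then also $\cR_F^{\alpha,\delta}(R)\ne o(R^{n-2-2\delta})$.
\end{lemma}

\begin{lemma}\label{three}
Let $m=3$ and $\alpha\in\{2,4\}$, and assume (a), (b) or (c). Then $U(R)\la R^{Q-4}$.
\end{lemma}

\section{Proof of main results}\label{S3}

\subsection{Proof of Theorem \ref{T1}}

\textbf{The upper bound.} With $\sigma=\min\{1,2q/\alpha\}$, we claim that
\begin{equation}\label{U}
U(R)\la R^{Q-\kappa'},\qquad \kappa'=\begin{cases}2+\sigma,&m=2,\\3+\sigma/2,&m=3,\\4,&m\ge4.\end{cases}
\end{equation}
For $m\ge4$ we have $P_G(y)\la X^{m-2}$ when $y\le X^2$. For $m\ge5$ this is the theorem of G\"otze quoted in the introduction, and for $m=4$ it is Lemma \ref{avg} with a single point. Summing over $O(R^q)$ values of $x$ gives \eqref{U}.

Let $m\in\{2,3\}$. The terms with $y_x\le1$ contribute $O(R^q)$. For dyadic $T$ with $2\le T\le2X$, apply Lemma \ref{avg}, with weights $1$, to those $x$ for which $T^2/4<y_x\le T^2$. For two such points, $|y_x-y_{x'}|\le T$ implies
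\[
|F(x)^p-F(x')^p|=|y_x^{p/2}-y_{x'}^{p/2}|\lesssim T^{p-1}\lesssim X^p/T.
\]
By \eqref{fejer} and Lemma \ref{pairs}, $H^{-1}\int_{-2H}^{2H}|S|^2\la R^{2q}T^{-\sigma}$ for all $H\ge1/T$. Since $|S|\lesssim R^q$, the bracket in Lemma \ref{avg} is $\la R^qT^{-\sigma/r}$. Summing over $T$ gives $U(R)\la R^q(X^{m-2}+X^{m/2-\sigma/r})$, which is \eqref{U}.

Next we check that
\begin{equation}\label{kap}
\kappa'=\kappa_m\quad\text{or}\quad\kappa'>\rho(q,\delta).
\end{equation}
We may assume $m\le3$ and $\alpha>2q$.
\begin{itemize}
\item If $m=2$, then $\kappa'=2+q\delta/2$. This exceeds $\frac{q+1}2+\delta$ for $q\le3$, exceeds $\lambda(4,\delta)=2+\frac43\delta$ for $q=4$, and exceeds $2+2\delta$ for $q\ge5$.
\item If $m=3$, then $\kappa'=3+q\delta/6$ and $\delta<3/q$. So $\frac{q+1}2+\delta<3$ for $q\le3$, and $2+2\delta<3+\frac23\delta\le\kappa'$ for $q\ge4$.
\end{itemize}
The upper bound now follows from \eqref{slice} and Lemma \ref{riesz}. If $\gamma<\kappa_m$, then \eqref{kap} gives $\kappa'>\gamma$, and hence
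\begin{equation}\label{small}
U(R)=o(R^{Q-\gamma}).
\end{equation}
This also proves the assertion about $R^\epsilon$.

\textbf{Sharpness.} Case (iii) follows from \eqref{small} and Lemma \ref{omega}. In case (ii) we have $\alpha<2$, $q\le3$ and $\delta>m$, so $\rho(q,\delta)>m+1\ge\kappa_m$. By \eqref{small} and Lemma \ref{riesz}, $R^{\gamma-Q}E(R)$ tends to a nonzero limit.

In case (i), where $\gamma=\kappa_m$ is allowed, integrate \eqref{slice} against $R^{-2m}\psi(R/R_0)e(\omega R)$. By Lemma \ref{omega}, the first term contributes $\asymp R_0^{q+1-\gamma}$ in absolute value. If $E(R)=o(R^{Q-\gamma})$, the whole integral is $o(R_0^{q+1-\gamma})$. So it suffices to show that $U$ contributes $\la R_0^{q-\kappa_m}$.

Since $\gamma\le\kappa_m\le m+1$, we have $\delta<m$, that is, $p>1$. For each of the $O(R_0^q)$ relevant points $x$, substitute $\tau=\sqrt{y_x}$. Then $x$ contributes $\int_0^{4R_0^2}P_G(\tau^2)g_x(\tau)\,d\tau$, where
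\[
g_x(\tau)=\tfrac12\tau^{p-1}R^{1-\alpha-2m}\psi(R/R_0)e(\omega R),\qquad R=(F(x)^p+\tau^p)^{1/\alpha}.
\]
The supremum and the total variation of $g_x$ are $O(R_0^{-2m})$. Also $\rho(2,1)=5/2$, and $\rho(m,1)\ge3$ for $m\ge3$. Hence Lemma \ref{riesz} gives, for $\tau\le4R_0^2$,
\[
\int_0^\tau P_G(s^2)\,ds=\tau\,\cR_G^{1,1}(\tau)\la R_0^{2m-\kappa_m}.
\]
An integration by parts completes the proof. \qed

\subsection{Proof of Theorem \ref{T2}}

Here $\delta=m$, and both $\rho(q,m)$ and $q+2$ are at least $\min\{m+1,4\}$. The upper bound follows from Theorem \ref{T1} if $m\ne3$. If $m=3$, it follows from \eqref{slice} and Lemmas \ref{riesz} and \ref{three}.

Now let $ML$ be an integer matrix. The squared norm of a lattice point is $F(x)+\sqrt{G(t)}$, with $F(x)$ and $G(t)$ integers. Since $\sqrt{k^2+1}\ge k+\frac1{2k+1}$ for integers $k\ge0$, the count is constant for $j\le R^2<j+\frac1{2j+1}$, where $j$ is any positive integer. On this interval the volume increases by $\asymp R^{Q-4}$. Hence $\cP(R)\ne o(R^{-4})$.

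To exclude $\cP(R)=o(R^{-m-1})$, let $\zeta=y+2\pi i$ with $y\to0^+$, and consider
\[
\sum_{x,t}e^{-\zeta(F(x)+\sqrt{G(t)})}=c\sum_xe^{-yF(x)}\sum_{\nu\in\Z^m}\frac{\zeta}{(\zeta^2+4\pi^2G^*(\nu))^{(m+1)/2}},\qquad c>0 .
\]
Here we used Poisson summation in $t$. The sum over $x$ is $\asymp y^{-q/2}$. The equation $G^*(\nu)=1$ has integer solutions, for example the rows of $M_2L_2$. The corresponding terms are equal to one another and have size $\asymp y^{-(m+1)/2}$, while the other terms sum to $O(1)$. So the left side has size $\asymp y^{-(q+m+1)/2}$.

On the other hand, the left side equals $O(1)+\zeta\int_0^\infty e^{-\zeta X}E(\sqrt X)\,dX$. If $E(R)=o(R^{Q-m-1})=o(R^{q+m-1})$, this is $o(y^{-(q+m+1)/2})$, a contradiction. \qed

\subsection{Proof of Theorem \ref{T3}}

Here $\delta=m/2$. If $m\ge4$ or $q\le3$, the exponent of Theorem \ref{T1} is $\gamma=\min\{\frac{q+m+1}2,4\}$. If $m=3$ and $q\ge4$, then $\rho(q,\frac32)\ge4$, and we use \eqref{slice} with Lemmas \ref{riesz} and \ref{three}.

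When $\frac{q+m+1}2<4$, sharpness is Theorem \ref{T1}(i). Otherwise let $ML$ be an integer matrix. The count is constant for $j\le R^4<j+1$, while the volume increases by $\asymp R^{Q-4}$. Hence $\cP(R)\ne o(R^{-4})$. \qed

\section{Proof of Lemmas \ref{riesz}--\ref{omega}}\label{S4}

\textbf{Proof of Lemma \ref{riesz}.} By a smooth partition of unity, $f=f_0+\sum_KK^{-\delta}\varphi_K$, where $K\ge4$ is dyadic. The function $f_0$ is compactly supported, smooth on $(0,\infty)$ and equal to $f$ near $0$. The function $\varphi_K$ is supported where $\frac12\le K(1-u)\le2$, and $\varphi_K^{(j)}=O_j(K^j)$.

Near the origin, $f_0\circ F=1-\delta F^{\alpha/2}+\cdots$ is a power series in $F^{\alpha/2}$. By the formula for the Fourier transform of a power of $|x|$,
\[
\widehat{f_0\circ F}(\xi)=(c'+o(1))F^*(\xi)^{-(n+\alpha)/2}\qquad(|\xi|\to\infty),
\]
with $c'\ne0$ unless $\alpha$ is an even integer. Poisson summation shows that $f_0$ contributes $(c+o(1))R^{-\alpha}$.

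Let $D_K$ be the absolute value of the remainder with $\varphi_K$ in place of $f$. The asymptotic expansion of Bessel functions and radial integration by parts give
\[
|\widehat{\varphi_K\circ F}(\xi)|\lesssim K^{-1}|\xi|^{-(n-1)/2}(1+|\xi|/K)^{-N}\qquad(|\xi|\ge1).
\]
By Poisson summation,
\begin{equation}\label{D1}
D_K\lesssim K^{(n-1)/2}\min\{1,(K/R)^N\}.
\end{equation}

For $n\le3$, partial summation and Landau's bound give $D_K\lesssim R^{n(n-1)/(n+1)}$. Use this for $K\ge R^{2n/(n+1)}$, and \eqref{D1} otherwise. Then $\sum_KK^{-\delta}D_K\la R^{n-\rho(n,\delta)}$.

For $n\ge4$ and $K\ge R$, put $g(u)=e^{\pi u}\varphi_K(u)$. Then $|\widehat g(\xi)|\lesssim K^{-1}(1+|\xi|/K)^{-N}$. By Fourier inversion, Lemma \ref{theta}(i), \eqref{th1} and \eqref{th2},
\begin{equation}\label{D2}
D_K\le\int|\widehat g(\xi)|\,\big|(\vt_F-\vt_F^0)(R,\xi/R^2)\big|\,d\xi\lesssim R^{n/2}\min\{K/R,R\}^{n/2-2},
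\end{equation}
with an extra factor $R^\epsilon$ if $n=4$. Use \eqref{D1} for $K\le R^{4/3}$ and \eqref{D2} otherwise. The resulting bound for $K^{-\delta}D_K$ is a piecewise power of $K$ with break points $R$, $R^{4/3}$, $R^2$. It increases before the first and decreases after the last. Its values at these points are
\[
R^{n-(n+1)/2-\delta},\qquad R^{n-\lambda(n,\delta)},\qquad R^{n-2-2\delta}.
\]
This proves the estimate.

If $\delta>\frac{n-1}2$, use \eqref{D1} alone. If $\delta<\frac n2-2$, use \eqref{D1} for $K\le R$ and \eqref{D2} for $K>R$. In both cases the sums are geometric, and no factor $R^\epsilon$ arises. \qed

\medskip
\textbf{Proof of Lemma \ref{omega}.} Fix $a,\omega'>0$. For $v\in[\frac12,2]$ and $s\in[1,2]$, the function $(1-(v/s)^a)_+^\delta$ is $(s-v)_+^\delta$ times a smooth positive function of $(s,v)$. For $v\le\frac12$ it is smooth in $s$, uniformly in $v$. The expansion of Fourier integrals with an endpoint singularity \cite[\S2.8]{Erd} gives, uniformly for $0\le v\le2$ as $Y\to\infty$,
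\begin{equation}\label{erd}
Y\int(1-(v/s)^a)_+^\delta\,\psi(s)e(\omega'Ys)\,ds=Y^{-\delta}e(\omega'Yv)\sum_{0\le j<N}Y^{-j}\psi_j(v)+O(Y^{-N}).
\end{equation}
Here $\psi_j\in C_c^\infty(1,2)$, and $\psi_0(v)$ is a nonzero constant times $v^{-\delta}\psi(v)$. For $v\ge2$ the integral vanishes. The volume term of $\cR_F^{\alpha,\delta}$ is a power of $R$, so it is negligible in the oscillatory integrals below.

For the first assertion, use \eqref{erd} with $a=\alpha$, $\omega'=\omega$, $Y=R_0$ and $v=\sqrt{F(x)}/R_0$. This leads to the sums
\[
\sum_x\psi_j\big(\sqrt{F(x)}/R_0\big)\,e\big(\omega\sqrt{F(x)}\big).
\]
Apply Poisson summation and the Bessel asymptotics. By radial integration by parts, a frequency $\nu$ with $F^*(\nu)\ne\omega^2$ contributes $O(R_0^{-N}(1+|\nu|)^{-N})$. Each $\nu$ with $F^*(\nu)=\omega^2$ contributes
\[
R_0^{(n+1)/2}\Big(c\int\psi_j(v)v^{(n-1)/2}dv+o(1)\Big)
\]
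with the same $c\ne0$. The integral is nonzero for $j=0$, and the assertion follows.

For the second assertion, rescale so that $F$ is integer-valued. Use \eqref{erd} with $a=\alpha/2$, $\omega'=1$ and $v=F(x)/Y$. All the phases $e(F(x))$ equal $1$, so
\[
\Big|\int\cR_F^{\alpha,\delta}(\sqrt X)\,\psi(X/Y)e(X)\,dX\Big|\asymp Y^{n/2-\delta}.
\]
This rules out $\cR_F^{\alpha,\delta}(\sqrt X)=o(X^{n/2-1-\delta})$. \qed

\section{Proof of Lemma \ref{three}}\label{S5}

For $\boldsymbol\xi\in\R^4$ put $\Omega(\boldsymbol\xi)=\xi_1^2+\xi_2^2-\xi_3^2-\xi_4^2$. For an integrable $f\ge0$ on $\R$, define
\[
\|f\|_*^4=\int_{\R^4}\frac{\prod_jf(\xi_j)}{1+\Omega(\boldsymbol\xi)^2}\,d\boldsymbol\xi=\pi\int_\R\Big|\int f(\xi)e(\tau\xi^2)\,d\xi\Big|^4e^{-2\pi|\tau|}d\tau .
\]
Thus $\|\cdot\|_*$ is monotone, satisfies the triangle inequality, and is at most the $L^1$ norm. By \eqref{fejer},
\begin{equation}\label{star}
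\|f\|_*^4\asymp\int_{|\Omega|\le1}\prod_jf(\xi_j)\,d\boldsymbol\xi .
\end{equation}
In this section $\vt(\xi)=\vt_F(R,\xi)$, and $R$ is large.

\subsection{Positive definite weights}

\begin{lemma}\label{pd}
Let $f\ge0$ be continuous and positive definite, with $\int_{-1}^1f\le B$. Then $\|f\one_{[-K,K]}\|_*\lesssim_\epsilon BK^{1/2+\epsilon}$ for $K\ge1$, with a constant independent of $f$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the class of even positive measures $\mu$ such that $\widehat\mu$ is a positive measure and both give mass at most $1$ to every unit interval. This class is invariant under the Fourier transform. Since $\widehat f\ge0$, the integral of $f$ against any translate of $(1-|\xi|)_+$ is at most $B$. Testing against translated Gaussians then shows that $\widehat f$ has mass $O(B)$ on unit intervals. So $cB^{-1}f\,d\xi\in\mathcal C$ for an absolute constant $c>0$.

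For $\mu\in\mathcal C$ and $\operatorname{Re}z>0$ put
\[
\theta_\mu(z)=\int e^{-\pi z\xi^2}d\mu(\xi)=z^{-1/2}\theta_{\widehat\mu}(1/z),\qquad J_\mu(K,H)=\frac1H\int_{-H}^H|\theta_\mu(K^{-2}+i\tau)|^4d\tau .
\]
By \eqref{fejer}, up to constants $J_\mu$ increases with $K$ and decreases with $H$. By \eqref{star}, it suffices to prove for every $\beta>0$ that
\begin{equation}\label{ind}
J_\mu(K,1)\lesssim_\beta K^{2+\beta}\qquad(\mu\in\mathcal C,\ K\ge1).
\end{equation}
This is trivial for $\beta=2$. We show that it passes from $\beta$ to $\beta/(1+\beta)$, which is enough by iteration.

Let $1/K\le H\le1$, $z=K^{-2}+i\tau$ and $w=1/z$. Then $|\theta_\mu(z)|^4d\tau=|\theta_{\widehat\mu}(w)|^4|dw|$. If $|\tau|\le1/K$, then $\operatorname{Re}w\ge\frac12$ and $\theta_{\widehat\mu}(w)=O(1)$. So this range contributes $O(\int|z|^{-2}d\tau)=O(K^2)$ to the integral.

Next let $H'\le|\tau|\le2H'$ with $1/K\le H'\le H$, and put $K'=KH'$. Then $w$ runs over arcs of a circle on which $\operatorname{Re}w\asymp K'^{-2}$ and $|w|\lesssim1/H'$. Bound the subharmonic function $|\theta_{\widehat\mu}|^4$ by its means over discs of radius $cK'^{-2}$, with $c$ small. The circle meets any such disc in length $O(K'^{-2})$. Hence this range contributes
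\[
\lesssim K'^2\iint_{\substack{u\asymp K'^{-2}\\|v|\lesssim1/H'}}|\theta_{\widehat\mu}(u+iv)|^4du\,dv\lesssim\frac{J_{\widehat\mu}(CK',1)}{H'}\lesssim K^2H'(KH')^\beta .
\]
Summing over dyadic $H'$, we get
\[
J_\mu(K,1)\lesssim J_\mu(K,H)\lesssim K^2/H+K^2(KH)^\beta .
\]
Now take $H=K^{-\beta/(1+\beta)}$.
\end{proof}

\subsection{Large values of the theta series}

\begin{lemma}\label{energy}
Under (a) or (b), for all $K\ge1$,
\[
\big\|\,|\vt|\one_{[-K,K]}\big\|_*\la R^{q-2}K^{1/2}(1+K/X).
\]
\end{lemma}

\begin{proof}
For $K\ge X^4$ the trivial bound $O(R^qK)$ suffices. So let $K\le X^4$.

\emph{Condition (b).} The lattice $\Z^q$ has a sublattice $\Lambda'\oplus\Lambda''$ of finite index $d$ whose summands are $F$-orthogonal and have ranks $q',q''\ge2$. Thus $\vt$ is a sum of $d$ products $\vt'\vt''$ of theta series taken over subsets of $d^{-1}\Lambda'$ and $d^{-1}\Lambda''$. We have
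\[
R^{2-q}|\vt'\vt''|\le f:=R^{2-2q'}|\vt'|^2+R^{2-2q''}|\vt''|^2 .
\]
The function $f$ is positive definite, and $\int_{-1}^1f\la1$ by \eqref{fejer} and \eqref{th3}. Apply Lemma \ref{pd}.

\emph{Condition (a).} With $A$ the matrix of $F$, put
\[
\cH_C(\xi)=\{h\in\Z^q:|h|\le CR,\ \|2\xi Ah\|\le C/R\},\qquad \cA_b=\{\xi:\#\cH_1(\xi)\ge(R/b)^q\}.
\]
By \eqref{ht}, $\#\cH_C(\xi)\asymp\hgt(\Lambda_{R,\xi})$ for each fixed $C$. Lemma \ref{theta}(ii) gives
\[
|\vt|\lesssim R^q\sum_bb^{-q/2}\one_{\cA_b},
\]
where $b$ is dyadic and $1\le b\le2R$. Fix such a $b$ and put $Z=\cA_b\cap[-K,K]$. It suffices to prove
\begin{equation}\label{goal}
\|X\one_Z\|_*\la b^{q/2}K^{1/2}(1+K/X).
\end{equation}

The sets $\cA_b$ are symmetric and have the following properties.
\begin{enumerate}
\item[(P1)] $|\cA_{b'}\cap I|\la b'^2/X$ for every unit interval $I$ and $1\le b'\lesssim X$.
\item[(P2)] $\cA_b+\cA_b\subset\cA_{Cb^2}$ for a constant $C\ge1$.
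\item[(P3)] For each $\xi\in\cA_b$ there is $h\in\Z^q$ with $0<|h|\lesssim b$ and $\|2\xi Ah\|\lesssim b/X$.
\end{enumerate}
Property (P2) is a form of the multiplicative inequality of Bentkus and G\"otze \cite{BG}, and (P3) is a form of Davenport's shrinking lemma \cite{Dav}.

Property (P1) follows from Lemma \ref{theta}(iii) and Chebyshev's inequality, with $\beta$ close to $2/q$.

For (P2), let $\xi,\xi'\in\cA_b$. The sums $h+h'$ with $h\in\cH_1(\xi)$ and $h'\in\cH_1(\xi')$ take $O(R^q)$ values. So some value $h_0+h_0'$ occurs $\gtrsim(R/b^2)^q$ times. The corresponding vectors $h-h_0=h_0'-h'$ are distinct and lie in $\cH_2(\xi)\cap\cH_2(\xi')\subset\cH_4(\xi+\xi')$.

For (P3), consider the symplectic form $\langle v_1,(2A)^{-1}v_2'\rangle-\langle v_1',(2A)^{-1}v_2\rangle$ on $\R^q\times\R^q$. On $\Lambda_{R,\xi}$ it takes the integer values $\langle k,h'\rangle-\langle k',h\rangle$. Hence the lattice points in a small fixed ball about $0$ span an isotropic subspace, which has dimension at most $q$. There are $\gtrsim(R/b)^q$ of these points. If $R/b$ is large, two of them differ by a nonzero vector of length $O(b/R)$. If $R/b$ is bounded, Minkowski's theorem supplies such a vector. Its component $h$ is nonzero, since otherwise its length would be at least $R$. This proves (P3).

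Put $\ell=X|Z|$. We distinguish two cases.

\emph{Case 1: $\ell\le K/b$.} By (P3), partition $Z$ into measurable sets $Z_h$, $0<|h|\lesssim b$, and put $\ell_h=X|Z_h|$. Let $\lambda_h\asymp|h|$ be the largest absolute value of a coordinate of $2Ah$. For $\xi\in Z_h$, the integer $k$ nearest to $\lambda_h\xi$ satisfies
\[
\lambda_h\xi=k+O(b/X),\qquad \lambda_h^2\xi^2=k^2+O(|h|bK/X).
\]
Let $c_k$ be $X$ times the measure of the set of $\xi\in Z_h$ with a given $k$. Then $c_k\lesssim b/|h|$ and $\sum_kc_k=\ell_h$.

If $\boldsymbol\xi\in Z_h^4$ and $|\Omega(\boldsymbol\xi)|\le1$, the associated $\mathbf k\in\Z^4$ satisfies $|\Omega(\mathbf k)|\lesssim|h|b(1+K/X)$. Cauchy--Schwarz and the divisor bound for sums of two squares give, for each integer $j$,
\[
\sum_{\Omega(\mathbf k)=j}c_{k_1}c_{k_2}c_{k_3}c_{k_4}\le\sum_n\Big(\sum_{k_1^2+k_2^2=n}c_{k_1}c_{k_2}\Big)^2\la\Big(\sum_kc_k^2\Big)^2\lesssim\frac{b^2\ell_h^2}{|h|^2}.
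\]
By \eqref{star}, $\|X\one_{Z_h}\|_*^4\la b^3|h|^{-1}\ell_h^2(1+K/X)$. The triangle inequality and Cauchy--Schwarz now give
\[
\|X\one_Z\|_*\la(1+K/X)\,b^{3/4}\sum_h|h|^{-1/4}\ell_h^{1/2}\lesssim(1+K/X)\,b^{(q+1)/2}\ell^{1/2}.
\]
This implies \eqref{goal}.

\emph{Case 2: $\ell>K/b$.} Put
\[
Z'=\cA_{Cb^2}\cap[-2K,2K],\qquad g=b^{-7/4}\one_{Z'}+b^{7/4}\one_Z,\qquad f=\frac X{|Z|}\,g*g .
\]
Since $g$ is real and even, $f$ is positive definite. By (P2), $\one_{Z'}*\one_Z=|Z|$ on $Z$, so $f\ge X\one_Z$. By (P1), $|Z'|/|Z|\la Kb^4/\ell\le b^5$. Expanding $g*g$ and using (P1) on one factor of each convolution, we obtain
\[
\int_{-1}^1f\la b^{-7/2}\,\frac{|Z'|}{|Z|}\,b^4+b^4+b^{7/2}b^2\la b^{11/2}.
\]
Lemma \ref{pd} gives $\|X\one_Z\|_*\la b^{11/2}K^{1/2}$. Since $q\ge11$, this implies \eqref{goal}.
\end{proof}

\subsection{Proof under conditions (a) and (b)}

We first insert smooth weights in $U(R)$.
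\begin{itemize}
\item If $\alpha=4$, put $y_x=X^2-F(x)^2$ for all $x$, and let $T=X$, $u_0=0$. Take $w\ge0$ in $C_c^\infty(-2,2)$ with $w=1$ on $[0,1]$, and put $w_x=w(F(x)/X)$. Then $U(R)=\sum_xw_xP_G(y_x)$.
\item If $\alpha=2$, then $y_x=(X-F(x))^2$. Let $u_0=X$ and $w_x=w((X-F(x))/T)$, where $w\ge0$ in $C_c^\infty(\frac14,1)$ generates a dyadic partition of unity. Up to $O(R^q)$, $U(R)$ is the sum of $\sum_xw_xP_G(y_x)$ over dyadic $T$ with $1\le T\le4X$.
\end{itemize}
Since $Q-4=q+2$, it suffices to show that the bracket in Lemma \ref{avg} is $\la R^qT^{-1/2}$. By \eqref{fejer} and Lemma \ref{pairs}, where now $\sigma=1$,
\begin{equation}\label{low}
T\int_{|\eta|\le1/T}|S|^2d\eta\la R^{2q}/T .
\end{equation}
This deals with the first term of the bracket. We claim that
\begin{equation}\label{four}
\|S\|_{4,H}\la R^qT^{-1/2}\qquad(1/T\le H\le1).
\end{equation}
Granting this, \eqref{low} and $|S|\lesssim R^q$ give $\int_{-1}^1|S|^4\la R^{4q}T^{-2}$. By \eqref{fejer}, \eqref{four} then holds for $H\ge1$ as well, which finishes the proof.

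To prove \eqref{four}, note that in both cases
\[
|S(\eta)|=\Big|\sum_xe^{-\pi F(x)/X}g_\eta(F(x)-u_0)\Big|=\Big|\int\widehat{g_\eta}(\xi)\,e(-u_0\xi)\,\vt(\xi)\,d\xi\Big|,
\]
where $g_\eta(v)=V(v/T)e(\eta v^2)$. The function $V$ is real, supported in $[-2,2]$ and independent of $\eta$. Each of its derivatives is bounded uniformly in $R$ and $T$.

Write $\eta=H/s$ with $\frac14\le s\le2$, and put $K_0=HT\in[1,4X]$. The Fresnel integral gives
\[
\widehat{g_\eta}(\xi)=c\,\eta^{-1/2}e\Big(-\frac{s\xi^2}{4H}\Big)\Phi(\xi,s),\qquad
\Phi(\xi,s)=\int\widehat V(\zeta)\,e\Big(\frac{s\xi\zeta}{2K_0}-\frac{s\zeta^2}{4K_0T}\Big)d\zeta .
\]
Integration by parts in $\zeta$ shows that $|\partial_s^j\Phi|\lesssim_{j,N}(1+|\xi|/K_0)^{-N}$. Insert a smooth cutoff in $s$, expand $|S|^4$, and integrate by parts twice in $s$. The phase is $-s\Omega(\boldsymbol\xi)/4H$, and $H\le1$. Therefore
\[
\|S\|_{4,H}\lesssim H^{-1/2}\big\|\,|\vt(\xi)|(1+|\xi|/K_0)^{-N}\big\|_*\la H^{-1/2}R^{q-2}K_0^{1/2}=R^{q-2}T^{1/2},
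\]
where we applied Lemma \ref{energy} with $K=2^jK_0$, $j\ge0$. Since $T\le4R^2$, this proves \eqref{four}. \qed

\subsection{Proof under condition (c)}

Now $q=m=3$ and $\alpha=2$, and we may assume that $F$ and $G$ are integer-valued. We must show that $U(R)\la X^{5/2}$. We use two classical facts.

First, an integer-valued ternary form represents $j\ge1$ in $O(j^{1/2+\epsilon})$ ways. To see this, diagonalize over $\mathbb Q$, fix one variable and use the divisor bound.

Second, $\R/\Z$ is covered by the arcs $|b\xi-a|\le1/R$ with $1\le b\le R$ and $(a,b)=1$, and on such an arc
\begin{equation}\label{arc}
|\vt(\xi)|\lesssim R^3b^{-3/2}(1+X|\xi-a/b|)^{-3/2}.
\end{equation}
This follows from Poisson summation in residue classes modulo $b$, the Gauss sums being $O(b^{3/2})$.

Let $\chi_\tau$ be the indicator function of $\{G\le\tau^2\}$, where $0\le\tau\le X$. With $\omega_\nu=G^*(\nu)^{1/2}$,
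\begin{equation}\label{ball}
\widehat{\chi_\tau}(\nu)=c\,\omega_\nu^{-3}\big(\sin(2\pi\tau\omega_\nu)-2\pi\tau\omega_\nu\cos(2\pi\tau\omega_\nu)\big).
\end{equation}
Take a smooth even $\phi$, supported in the open unit ball of $\R^3$ and equal to $1$ near $0$. Put
\[
P_K(\tau)=\sum_{\nu\ne0}\phi(\nu/K)\widehat{\chi_\tau}(\nu),
\]
so that $P_1=0$. By Poisson summation, $P_K$ is the remainder for $\chi_\tau$ smoothed at scale $1/K$. By the first fact, for $1\le K\le2X$,
\[
|P_G(\tau^2)-P_K(\tau)|\lesssim\sum_t\big(1+K|\sqrt{G(t)}-\tau|\big)^{-N}\la X^2/K .
\]
For $K\asymp X$, this error contributes $\la X^{5/2}$ to $U(R)$. It therefore suffices to treat $\Delta=P_{2K}-P_K$ for each dyadic $K$ with $1\le K\le X$. Put $Y=X/K$, so that $\Delta\la XY$. We have
\[
\sum_{F(x)\le X}\Delta(X-F(x))=\int_0^1\vt(\xi)\Psi(\xi)\,d\xi,\qquad \Psi(\xi)=\sum_{0\le n\le X}e^{\pi n/X}\Delta(X-n)e(-n\xi).
\]

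\emph{Arcs with $b>Y^2$.} By Parseval's identity, $\int_0^1|\Psi|^2\la X^3Y^2$. By \eqref{arc}, the integral of $|\vt|^2$ over these arcs is $\lesssim X^2\sum_{b>Y^2}b^{-2}\lesssim X^2Y^{-2}$. By Cauchy--Schwarz, they contribute $\la X^{5/2}$.

\emph{Arcs with $b\le Y^2$.} By \eqref{ball} and partial summation,
\[
|\Psi(\xi)|\lesssim X^2K^{-2}\sum_{\omega_\nu\asymp K}\sum_\pm(1+X\|\xi\pm\omega_\nu\|)^{-1}.
\]
Fix an integer $d\ge1$ such that $dG^*$ is integer-valued. Then $\omega_\nu=\sqrt{j/d}$ with $j\asymp K^2$, and each $j$ arises from $\la K$ vectors $\nu$. The convolution of $(1+X\|\cdot\|)^{-1}$ with itself on $\R/\Z$ is $\la X^{-1}(1+X\|\cdot\|)^{-1}$. Hence, by \eqref{arc}, these arcs contribute
\begin{equation}\label{major}
\la\frac{X^{5/2}}K\sum_{b\le\min\{Y^2,R\}}b^{-3/2}\,\Sigma_b,\qquad \Sigma_b=\sum_{j\asymp K^2}\ \sum_a\frac1{1+X|a/b-\sqrt{j/d}|},
\end{equation}
where $a$ runs over the integers with $|a/b-\sqrt{j/d}|\le\frac12$.

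Put $s=da^2-b^2j$. Then $|a|\lesssim bK$, $|s|\lesssim b^2K$ and
\[
|a/b-\sqrt{j/d}|\gtrsim|s|/(b^2K).
\]
The pair $(a,s)$ determines $j$. If $s=0$, then $b\mid da$, which leaves $O(K)$ values of $a$. If $s\ne0$, the congruence $da^2\equiv s\pmod{b^2}$ has $\la(s,b^2)^{1/2}$ solutions modulo $b^2$. Since $b^2\le X$, it follows that
\[
\Sigma_b\la K+\Big(1+\frac Kb\Big)\frac{b^2K}X\sum_{0<|s|\lesssim b^2K}\frac{(s,b^2)^{1/2}}{|s|}\la K+\frac{bK^2}X=K\Big(1+\frac bY\Big).
\]
Finally, $\sum_{b\le Y^2}b^{-3/2}(1+b/Y)\lesssim1$. So \eqref{major} is $\la X^{5/2}$, and Lemma \ref{three} is proved. \qed

\end{document}
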